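\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Global well-posedness for axisymmetric suspensions of rods in 3D,\\
and a stress criterion for the Oldroyd-B model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the nonlinear Smoluchowski equation for rods, coupled with the three-dimensional Navier--Stokes equations, has a unique global strong solution for axisymmetric data without swirl, of any size. In the same class, solutions of the Oldroyd-B model persist as long as the stress is in $L^1_t(\BMO)$. Both results follow from a weighted estimate for a modified vorticity, in a Lebesgue space whose exponent decreases in time.
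\end{abstract}

\section{Introduction}

In a liquid that carries rods or polymer chains, the stress in each parcel depends on how that parcel has been deformed. The centers of mass of the particles diffuse so slowly that this diffusion is usually neglected \cite{DE}. The stress is then driven by the velocity gradient and transported with no smoothing in space, while its divergence acts back on the fluid.

For rods, global regularity with large data is known when the fluid has no inertia and when the flow is planar. The first case is due to Otto and Tzavaras \cite{OT} and Constantin \cite{C05}. The second is due to Constantin and Masmoudi \cite{CM08}, after \cite{CFTZ}; other proofs are in \cite{MZZ,CS,LW}. In three dimensions with inertia, Lions and Masmoudi \cite{LM} constructed weak solutions.

For the Oldroyd-B model, continuation criteria that involve only the stress are known in the same two cases. In the plane, Chemin and Masmoudi \cite{CM01} used the $L^1_t(L^\infty)$ norm, and Lei, Masmoudi and Zhou \cite{LMZ} the $L^1_t(\BMO)$ norm. Kupferman, Mangoubi and Titi \cite{KMT} treated three-dimensional creeping flow. With inertia, the three-dimensional criteria of \cite{CM01}, and the recent ones of \cite{Peng}, assume a bound on the velocity gradient.

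In three dimensions both systems contain the Navier--Stokes equations. It is therefore natural to study axisymmetric flows without swirl, which are regular for a Newtonian fluid by the theorem of Ladyzhenskaya \cite{La} and Ukhovskii and Yudovich \cite{UY}. To our knowledge, neither global regularity for rods nor a stress criterion for Oldroyd-B was known in this class. The Newtonian proof rests on the equation for $\omega_\theta/r$, where $\omega$ is the vorticity and $r$ the distance to the axis. A stress $\tau$ adds to this equation two derivatives of $\tau$ divided by $r$, and no derivative of $\tau$ is controlled a priori. The large-data theorems with forcing in \cite{Ab,LR} require a force that is at least square integrable.

We settle both questions. We first subtract from $\omega$ the vorticity that $\tau$ would create in creeping flow. Unknowns of this kind were used by Hoff \cite{Hoff}, Hmidi and Rousset \cite{HR}, and Elgindi and Rousset \cite{ER}. The new source is linear in $\nabla u$, with coefficients in $\BMO$. We absorb these coefficients by letting the Lebesgue exponent of the estimate decrease. Estimates with a decreasing index of differentiability go back to Bahouri and Chemin \cite{BC} and were applied to complex fluids in \cite{CM01,CM08}. The weight in our norm is of the type used in the abstract Cauchy--Kovalevskaya theorem \cite{Ni}.

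\subsection{The models}

We work in $\RR^3$ and write $(\nabla u)_{ij}=\partial_ju_i$ and $D_t=\partial_t+u\cdot\nabla$. The fluid obeys
\begin{equation}\label{NS}
D_tu-\Delta u+\nabla p=\dv\tau,\qquad \dv u=0 .
\end{equation}
Any other positive viscosity reduces to this one by rescaling $x$, $u$ and $\tau$.

Rods with orientation $m\in S^2$ have a distribution $f(t,x,m)\ge0$ that solves
\begin{equation}\label{rods}
\begin{gathered}
D_tf+\dv_m\big((W(\nabla u,m)-\nabla_mKf)\,f\big)=\mathsf D\,\Delta_mf,\\
\tau=\int\gamma_1(m)f(m)\,dm+\iint\gamma_2(m,m')f(m)f(m')\,dm\,dm' .
\end{gathered}
\end{equation}
Here $\mathsf D\ge0$, and $Kf(m)=\int k(m\cdot m')f(m')\,dm'$ with $k$ smooth. The drift is
\[
W(\kappa,m)=\tfrac12(I-m\otimes m)\big(\kappa-\kappa^T+\beta(\kappa+\kappa^T)\big)m,\qquad\beta\in\RR .
\]
The matrices $\gamma_1,\gamma_2$ are smooth and isotropic: replacing $m,m'$ by $Qm,Qm'$, with $Q\in O(3)$, replaces $\gamma_i$ by $Q\gamma_iQ^T$. This covers Doi's elastic stress with the Maier--Saupe potential, and active stresses of either sign.

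In the Oldroyd-B model $\tau$ is symmetric and
\begin{equation}\label{OB}
D_t\tau=\nabla u\,\tau+\tau\,\nabla u^T-a\tau+b(\nabla u+\nabla u^T),\qquad a\ge0,\quad b>0 .
\end{equation}

We treat the two models together. Let $Z$ be a separable Hilbert space, with norm $|\cdot|$, on which $O(3)$ acts by linear isometries. Let $\cZ\subset Z$ be a closed invariant set containing $0$. A \emph{constitutive law} is a system
\begin{equation}\label{law}
D_tz=\cF(z,\nabla u),\qquad \tau=\Sigma(z),
\end{equation}
where $\cF$ is continuous with values in $Z$, $\Sigma$ is Lipschitz on $\cZ$, $\cF(0,0)=0$ and $\Sigma(0)=0$. We assume that for every continuous traceless $\kappa(t)$, the equation $\dot z=\cF(z,\kappa)$ has a global forward $C^1$ solution in $\cZ$ from every point of $\cZ$. We also assume:
\begin{itemize}
\item[(H1)] $\langle\cF(z,\kappa)-\cF(z',\kappa'),z-z'\rangle\le C_0\big((1+|\kappa|)|z-z'|+(1+|z'|)|\kappa-\kappa'|\big)|z-z'|$.
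\item[(H2)] Along solutions, $\Sigma(z)$ is $C^1$ in time and $|\frac d{dt}\Sigma(z)|\le C_0\big(|z|+(1+|z|)|\kappa|\big)$.
\item[(H3)] $\cF(Qz,Q\kappa Q^T)=Q\cF(z,\kappa)$ and $\Sigma(Qz)=Q\Sigma(z)Q^T$ for $Q\in O(3)$.
\end{itemize}
These hypotheses are evident for \eqref{OB}, with $z=\tau$. We check them for \eqref{rods} in Section~\ref{global}.

A pair $(u,z)$ is \emph{axisymmetric without swirl} if $u(Qx)=Qu(x)$ and $z(Qx)=Qz(x)$ for all $Q\in O(3)$ with $Qe_3=e_3$. In cylindrical coordinates this gives $u=u_r(r,x_3)e_r+u_3(r,x_3)e_3$. For rods, the second condition reads $f(Qx,Qm)=f(x,m)$.

\subsection{Statement of the results}

Set $\cX^k=W^{k,3/2}\cap W^{k,6}$ and $\cB=B^{5/3}_{3/2,6}\cap B^{5/3}_{6,6}$. Then $\cX^2\subset\cB\subset\cX^1\cap C^{1+\alpha}$, where throughout $\alpha=1/6$. Let
\[
E_T=C([0,T];\cB)\cap L^6(0,T;\cX^2)\cap W^{1,6}(0,T;\cX^0),
\]
with the sum of the three norms.

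\begin{defi}
A strong solution on $[0,T]$ is a pair $(u,z)$ such that $u\in E_T$ solves \eqref{NS}, $z$ is continuous with values in $\cZ$, $\sup_t\|z(t)\|_{\cX^1}<\infty$, and \eqref{law} holds along every particle path. A strong solution on $[0,T)$ is one on each compact subinterval $[0,T']$.
\end{defi}

In particular, the velocity of a strong solution is Lipschitz in $x$.

\begin{theo}\label{throds}
Let $u_0\in\cB$ be divergence free. Let $f_0\ge0$ satisfy $f_0-\bar f\in\cX^1(\RR^3;H^{-4}(S^2))$ for a constant $\bar f\ge0$. If $(u_0,f_0)$ is axisymmetric without swirl, then \eqref{NS}, \eqref{rods} has a unique strong solution on $[0,\infty)$, with $z=f-\bar f$.
\end{theo}

\begin{theo}\label{thOB}
Let $u_0\in\cB$ be divergence free, and let $\tau_0\in\cX^1$ with $bI+\tau_0$ positive definite at every point. Suppose that $(u_0,\tau_0)$ is axisymmetric without swirl. If the maximal strong solution of \eqref{NS}, \eqref{OB} has a finite lifespan $T^*$, then
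\[
\int_0^{T^*}\|\tau(t)\|_{\BMO}\,dt=\infty .
\]
\end{theo}

The last integral is invariant under the scaling of \eqref{NS}. Neither theorem needs any smallness, or any vanishing of the stress on the axis. Theorem~\ref{thOB} does not assert global regularity, and we say nothing about swirl or boundaries. Both results are consequences of the following one.

\begin{theo}\label{main}
Consider a constitutive law satisfying {\rm(H1)--(H3)}. For divergence free $u_0\in\cB$ and $z_0\in\cX^1$ with values in $\cZ$, the system \eqref{NS}, \eqref{law} has a unique maximal strong solution, on an interval $[0,T^*)$. If the data are axisymmetric without swirl and $T^*<\infty$, then
\[
\int_0^{T^*}\mu(t)\,dt=\infty,\qquad\text{where}\quad\mu(t)=1+\|z(t)\|_{\BMO}+\|z(t)\|_{L^2}^2 .
\]
\end{theo}

\subsection{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\RR^3)$ and $[\,\cdot\,]_\alpha$ for the H\"older seminorm. We denote the Leray projector by $\PP$, and set $\QQ=I-\PP$ and $R_{ij}=\partial_i\partial_j\Delta^{-1}$.

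By (H1), two solutions of $\dot z=\cF(z,\kappa)$ satisfy, for almost every $t$,
\begin{equation}\label{two}
\tfrac d{dt}|z-z'|\le C_0(1+|\kappa|)|z-z'|+C_0(1+|z'|)|\kappa-\kappa'| .
\end{equation}
Taking $z'=0$ and $\kappa'=0$, and using (H2), we get for strong solutions
\begin{equation}\label{h}
D_t|z|\le C_0h,\qquad|D_t\tau|\le C_0h,\qquad h:=|z|+(1+|z|)|\nabla u| .
\end{equation}

Maximal regularity for the heat equation \cite{PS} gives
\begin{equation}\label{MR}
\|w\|_{E_T}\le C_T\big(\|w(0)\|_{\cB}+\|\partial_tw-\Delta w\|_{L^6(0,T;\cX^0)}\big),
\end{equation}
with $C_T$ nondecreasing in $T$. Every such datum and source has a solution in $E_T$.

Let $\varpi=1+1/r$. For $1<\sigma<2$, the function $r^{-\sigma}$ is a Muckenhoupt $A_\sigma$ weight, so $R_{ij}$ is bounded on $L^\sigma(r^{-\sigma}dx)$ \cite[Chapter V]{St}. Hardy's inequality on horizontal planes gives $\|g/r\|_\sigma\le\frac\sigma{2-\sigma}\|\nabla g\|_\sigma$. Hence, by interpolation, uniformly in $\sigma\in[5/3,11/6]$,
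\begin{equation}\label{CZ}
\|\varpi R_{ij}g\|_\sigma\le C\|\varpi g\|_\sigma,\qquad\|\varpi g\|_\sigma\le C\|g\|_{\cX^1}.
\end{equation}

We use the following consequence of the John--Nirenberg inequality \cite{KW}:
\begin{equation}\label{JN}
\|g\|_\rho\le C_q\,\rho\,\|g\|_q^{q/\rho}\|g\|_{\BMO}^{1-q/\rho},\qquad1\le q\le\rho<\infty .
\end{equation}
Lipschitz functions of $z$, such as $|z|$ and $\tau$, have $\BMO$ norm at most $C\|z\|_{\BMO}$. Also, $R_{ij}$ is bounded on $L^2\cap\BMO$. Therefore
\begin{equation}\label{rho}
\|z\|_\rho+\|\tau\|_\rho+\|R_{ij}\tau\|_\rho\le C\rho\,\mu,\qquad2\le\rho<\infty .
\end{equation}

Finally, let $I=S_0+\sum_{j\ge0}\Delta_j$ be a Littlewood--Paley decomposition. Besides Bernstein's inequalities and $\|\Delta_jg\|_\infty\le C\|g\|_{\BMO}$, we need the following standard bounds \cite{BCD,LR}:
\begin{gather}
\|e^{t\Delta}\PP\dv F\|_\infty\le Ct^{-\frac12-\frac3{2q}}\|F\|_q,\label{oseen}\\
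\|\Delta_je^{t\Delta}g\|_\infty\le Ce^{-c4^jt}\|\Delta_jg\|_\infty,\qquad\|\Delta_j\nabla\PP\dv F\|_\infty\le C4^j\|\Delta_jF\|_\infty,\label{heat}\\
\|g\|_\infty\le\|S_0g\|_\infty+\sum_{0\le j<J}\|\Delta_jg\|_\infty+C2^{-\alpha J}[g]_\alpha,\qquad J\ge1 .\label{log}
\end{gather}

\section{A deteriorating integrability estimate}

In this section $(u,z)$ is a strong solution on $[0,T)$, axisymmetric without swirl, with $T<\infty$ and $\int_0^T\mu<\infty$. The energy identity gives
\begin{equation}\label{energy}
\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\le\|u_0\|_2^2+\int_0^t\|\tau\|_2^2 .
\end{equation}
Thus $u\in L^4(0,T;L^q)$ for $2\le q\le3$. Constants in this section depend only on the law, $T$, $\|u_0\|_2$ and $\int_0^T\mu$.

Let $\omega=\curl u$ and $\cR=(-\Delta)^{-1}\curl\dv$. The entries of $\cR$ are linear combinations of the $R_{ij}$. Define
\[
\xi=\omega-\cR\tau,\qquad Y_\sigma(t)=\|\varpi\xi(t)\|_\sigma+\|\varpi z(t)\|_\sigma .
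\]

\begin{theo}\label{det}
There are constants $\lambda$ and $C$ with the following property. Let $T_0\in(0,T)$ satisfy $\lambda\int_{T_0}^T\mu\le1/12$, and set
\[
\sigma_\lambda(t)=\frac{11}6-\lambda\int_{T_0}^t\mu(t')\,dt' .
\]
Then, for $T_0\le t<T$ and $5/3\le\sigma<\sigma_\lambda(t)$,
\begin{equation}\label{detest}
(\sigma_\lambda(t)-\sigma)^{1/2}\,Y_\sigma(t)\le C\sup_{5/3\le s\le11/6}Y_s(T_0)<\infty .
\end{equation}
In particular,
\begin{equation}\label{sub}
\sup_{T_0\le t<T}\big(\|u(t)\|_{15/4}+\|\tau(t)\|_{5/3}\big)<\infty .
\end{equation}
\end{theo}

\begin{proof}
The fields $u$ and $(-\Delta)^{-1}\dv\tau$ are axisymmetric without swirl. So $\xi=\xi_\theta(r,x_3)e_\theta$, and $\xi\cdot\nabla u=(u_r/r)\xi$. Note also that $|u_r|/r\le|\nabla u|$. The vorticity equation is
\[
D_t\omega-\Delta\omega=\omega\cdot\nabla u-\Delta\cR\tau .
\]
Its last term cancels when we pass to $\xi$:
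\begin{equation}\label{xi}
D_t\xi-\Delta\xi=\frac{u_r}r\,\xi+\Phi,\qquad\Phi=(\cR\tau)\cdot\nabla u-D_t\cR\tau .
\end{equation}

On compact time intervals, $\tau$ is bounded in $\cX^1$, and $\partial_t\tau$ is bounded in $\cX^0$ by \eqref{h}. Hence $\xi\in L^6_t(\cX^1)$ and $\partial_t\xi-\Delta\xi\in L^6_t(\cX^0)$. After a cutoff near $t=0$, \eqref{MR} shows that $\xi$ has the regularity of $E_T$ on compact subintervals of $(0,T)$. By \eqref{CZ}, $Y_\sigma$ is bounded on these intervals, uniformly in $\sigma\in[5/3,11/6]$.

We use two lemmas, which are proved below.

\begin{lem}\label{source}
For $5/3\le\sigma<\sigma'\le11/6$, at almost every time,
\[
\|\varpi\Phi\|_\sigma+\|\varpi h\|_\sigma\le C\mu\Big(Y_\sigma+\frac{Y_{\sigma'}}{\sigma'-\sigma}\Big).
\]
\end{lem}

\begin{lem}\label{prop}
For $5/3\le\sigma\le11/6$ and $0<T_0\le t<T$,
\[
Y_\sigma(t)\le CY_\sigma(T_0)+C\int_{T_0}^t\big(\|\varpi\Phi\|_\sigma+\|\varpi h\|_\sigma\big)\,dt' .
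\]
\end{lem}

Fix $T'\in(T_0,T)$. Let $M$ be the supremum of the left side of \eqref{detest} over $t\in[T_0,T']$ and $\sigma\in[5/3,\sigma_\lambda(t))$. It is finite. Take such a pair $(t,\sigma)$, and for $t'\in[T_0,t]$ put
\[
d(t')=\sigma_\lambda(t')-\sigma\in(0,1/6].
\]
At time $t'$, apply Lemma~\ref{source} with $\sigma'=\sigma+d(t')/2$. Since $Y_\sigma\le Md^{-1/2}$ and $Y_{\sigma'}\le M(d/2)^{-1/2}$, we find
\[
\|\varpi\Phi\|_\sigma+\|\varpi h\|_\sigma\le CM\mu\,d^{-3/2}.
\]
Because $\dot d=-\lambda\mu$, we have $\int_{T_0}^t\mu\,d^{-3/2}\le2\lambda^{-1}d(t)^{-1/2}$. Lemma~\ref{prop} now yields
\[
M\le C\sup_sY_s(T_0)+\frac{C_1}\lambda M,
\]
with $C_1$ independent of $\lambda$, $T_0$ and $T'$. We choose $\lambda=2C_1$ and let $T'\to T$. This proves \eqref{detest}.

Since $\sigma_\lambda\ge7/4$, the function $Y_{5/3}$ is bounded on $[T_0,T)$. By the Biot--Savart law and \eqref{CZ},
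\begin{equation}\label{BS}
\|\varpi\nabla u\|_\sigma\le C\|\varpi\omega\|_\sigma\le CY_\sigma .
\end{equation}
So $\nabla u$ and $\tau$ are bounded in $L^{5/3}$, and Sobolev's inequality gives \eqref{sub}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{source}]
We have $D_t\cR\tau=\cR D_t\tau+[u\cdot\nabla,\cR]\tau$. To compute the commutator, let $v\in\cX^1$ be a vector field. Since $\QQ v$ is a gradient, so is $u\cdot\nabla\QQ v+\nabla u^T\QQ v$. Since $u$ and $\PP v$ are divergence free, so is $u\cdot\nabla\PP v-\nabla u\,\PP v$. Therefore
\[
[u\cdot\nabla,\QQ]v=\PP(u\cdot\nabla\QQ v)-\QQ(u\cdot\nabla\PP v)=-\PP(\nabla u^T\QQ v)-\QQ(\nabla u\,\PP v).
\]
Now $R_{ij}g=(\QQ(ge_j))_i$. It follows that each component of $\Phi+\cR D_t\tau$ is a fixed linear combination of terms
\[
A_1\big(\partial_ju_i\;A_2\tau_{kl}\big),
\]
where each of $A_1,A_2$ is the identity or a double Riesz transform.

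Define $\rho$ by $1/\rho=1/\sigma-1/\sigma'$, so that $2\le\rho\le4/(\sigma'-\sigma)$. By \eqref{CZ}, H\"older's inequality, \eqref{rho} and \eqref{BS},
\[
\|\varpi A_1(\partial_ju_i\,A_2\tau_{kl})\|_\sigma\le C\|\varpi\nabla u\|_{\sigma'}\|A_2\tau\|_\rho\le\frac{C\mu}{\sigma'-\sigma}Y_{\sigma'} .
\]
In the same way,
\[
\|\varpi h\|_\sigma\le\|\varpi z\|_\sigma+\|\varpi\nabla u\|_\sigma+\|z\|_\rho\|\varpi\nabla u\|_{\sigma'}\le CY_\sigma+\frac{C\mu}{\sigma'-\sigma}Y_{\sigma'} .
\]
Finally, $\|\varpi\cR D_t\tau\|_\sigma\le C\|\varpi h\|_\sigma$ by \eqref{CZ} and \eqref{h}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{prop}]
We may assume that the right side is finite. We estimate in turn $\xi/r$, $\xi$ and $\varpi z$.

Let $\varrho=(r^2+\eps^2)^{1/2}$ and $\eta=\xi/\varrho$. By \eqref{xi},
\begin{equation}\label{eta}
D_t\eta-\Delta\eta-2\nabla\log\varrho\cdot\nabla\eta-\frac{\Delta\varrho}\varrho\,\eta=\frac{u_r}r\frac{\eps^2}{\varrho^2}\,\eta+\frac\Phi\varrho .
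\end{equation}
Direct computation gives
\[
\Delta\log\varrho=\frac{2\eps^2}{\varrho^4}\ge0,\qquad\frac{\Delta\varrho}\varrho=\frac{r^2+2\eps^2}{\varrho^4}\le\frac1{r^2},\qquad|\nabla\eta|^2=\big|\nabla|\eta|\big|^2+\frac{|\eta|^2}{r^2}.
\]
The last identity holds because $\eta=\eta_\theta(r,x_3)e_\theta$.

Multiply \eqref{eta} by $|\eta|^{\sigma-2}\eta$ and integrate. To justify this, one uses $(|\eta|^2+\delta^2)^{(\sigma-2)/2}\eta$ and lets $\delta\to0$, with Fatou's lemma in the diffusion term. That term contributes at least
\[
(\sigma-1)\int|\eta|^{\sigma-2}\big|\nabla|\eta|\big|^2+\int\frac{|\eta|^\sigma}{r^2}.
\]
The second integral dominates the contribution of $\Delta\varrho/\varrho$. The third term of \eqref{eta} contributes $\frac2\sigma\int|\eta|^\sigma\Delta\log\varrho\ge0$. Sobolev's inequality for $|\eta|^{\sigma/2}$ then gives
\[
\|\eta(t)\|_\sigma^\sigma+c\int_{T_0}^t\|\eta\|_{3\sigma}^\sigma\le\|\eta(T_0)\|_\sigma^\sigma+\sigma\int_{T_0}^t\!\!\int\Big(|\nabla u|\frac{\eps^2}{\varrho^2}|\eta|^\sigma+\frac{|\Phi|}\varrho|\eta|^{\sigma-1}\Big).
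\]
On $[T_0,t]$, $\nabla u$ is bounded and $\xi/r$ is bounded in $L^\sigma$. So the term with $\eps^2/\varrho^2$ tends to zero with $\eps$, by dominated convergence. Letting $\eps\to0$ and using Young's inequality, we obtain
\begin{equation}\label{Om}
\Big\|\frac\xi r\Big\|_{L^\infty(T_0,t;L^\sigma)}+\Big\|\frac\xi r\Big\|_{L^\sigma(T_0,t;L^{3\sigma})}\le C\Big\|\frac{\xi(T_0)}r\Big\|_\sigma+C\int_{T_0}^t\Big\|\frac\Phi r\Big\|_\sigma .
\end{equation}

Next, the unweighted $L^\sigma$ estimate for \eqref{xi} is
\[
\|\xi(t)\|_\sigma\le\|\xi(T_0)\|_\sigma+\int_{T_0}^t\big(\|u\|_{3\sigma/2}\|\xi/r\|_{3\sigma}+\|\Phi\|_\sigma\big).
\]
We have $2\le3\sigma/2\le3$ and $\sigma/(\sigma-1)\le4$. Thus $u\in L^{\sigma/(\sigma-1)}(0,T;L^{3\sigma/2})$ by \eqref{energy}. By H\"older's inequality in time, the term containing $u$ is bounded by a constant times the right side of \eqref{Om}.

Finally, a particle that starts off the axis stays off it, and $|D_t\varpi|=|u_r|/r^2\le\varpi|\nabla u|$. With \eqref{h}, this gives
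\[
D_t(\varpi|z|)\le(C_0+1)\varpi h .
\]
We integrate along particle paths and take the $L^\sigma$ norm, using that the flow preserves volume. Adding the three estimates proves the lemma.
\end{proof}

\section{Global existence}\label{global}

We first construct local solutions, then prove Theorem~\ref{main}, and then apply it to the two models.

\subsection*{Local solutions}

Let $u\in E_T$ be divergence free, with flow $X$, and let $\kappa(t,y)=\nabla u(t,X(t,y))$. Define $z(t,X(t,y))=\tilde z(t,y)$, where $\partial_t\tilde z=\cF(\tilde z,\kappa)$ and $\tilde z(0)=z_0$. We claim that
\begin{equation}\label{transport}
\|z(t)\|_{\cX^1}\le C\Big(\|z_0\|_{\cX^1}+\int_0^t\|\nabla u\|_{\cX^1}\Big),
\end{equation}
where $C$ depends on the law and on upper bounds for $T$, $\|\nabla u\|_{L^\infty_{t,x}}$ and $\|z_0\|_\infty$. Indeed, \eqref{two} and Gronwall's lemma show that $\tilde z$ is bounded and that
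\begin{align*}
|\tilde z(t,y)|&\le C|z_0(y)|+C\int_0^t|\kappa(t',y)|\,dt',\\
|\tilde z(t,y)-\tilde z(t,y')|&\le C|z_0(y)-z_0(y')|+C\int_0^t|\kappa(t',y)-\kappa(t',y')|\,dt' .
\end{align*}
Since $X$ is bi-Lipschitz and preserves volume, \eqref{transport} follows by taking difference quotients.

Let $\Psi(u)$ be the solution $w$ of
\[
\partial_tw-\Delta w=\PP\dv(\Sigma(z)-u\otimes u),\qquad w(0)=u_0 .
\]
Take $T\le1$, and consider the divergence free $u\in E_T$ with $u(0)=u_0$ and $\|u\|_{E_T}\le R$. By \eqref{MR} and \eqref{transport},
\[
\|\Psi(u)\|_{E_T}\le C\|u_0\|_{\cB}+C_RT^{1/6}.
\]
So $\Psi$ preserves this set if $R=C\|u_0\|_\cB+1$ and $T$ is small. By weak compactness, the set is complete for the norm $\|u\|_*=\|u\|_{L^\infty_tL^2}+\|\nabla u\|_{L^2_tL^2}$.

Take two elements $u,u'$, with flows $X,X'$ and stresses $\tau,\tau'$. Gronwall's lemma and Sobolev's inequality give
\[
\|X(t)-X'(t)\|_6\le C_R\int_0^t\|u-u'\|_6\le C_R\|u-u'\|_* .
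\]
With $\mathcal M$ the maximal function, we have $|g(x)-g(x')|\le C|x-x'|(\mathcal M\nabla g(x)+\mathcal M\nabla g(x'))$ almost everywhere. Hence
\[
\|g\circ X-g\circ X'\|_2\le C\|\nabla g\|_3\|X-X'\|_6 .
\]
We use \eqref{two}, and this inequality with $g=\tau'$ and $g=\nabla u'$, to get
\[
\|\tau-\tau'\|_2\le\|\tau'\circ X-\tau'\circ X'\|_2+C_R\int_0^t\|\nabla u\circ X-\nabla u'\circ X'\|_2\le C_R\|u-u'\|_* .
\]
The energy estimate for the heat equation then yields
\[
\|\Psi(u)-\Psi(u')\|_*\le C_RT^{1/2}\|u-u'\|_* .
\]
Thus $\Psi$ is a contraction for a time $T$ that depends only on the law and on a bound for $\|u_0\|_\cB+\|z_0\|_{\cX^1}$. The same estimate, applied on successive short intervals, proves uniqueness. By uniqueness and (H3), the symmetry of the data is preserved.

\subsection*{Proof of Theorem~\ref{main}}

Suppose that the data are axisymmetric without swirl, that $T=T^*<\infty$, and that $\int_0^T\mu<\infty$. We show that $\|u\|_\cB+\|z\|_{\cX^1}$ stays bounded, which contradicts the maximality of $T$. Choose $T_0$ as in Theorem~\ref{det}, so that \eqref{sub} holds, and let $T_1\in[T_0,T)$. Below, $C$ depends only on the law. The constant $C_*$ may also depend on the solution and on $T_1$, but not on $t<T$.

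\medskip\noindent\emph{Step 1: $u\in L^2(T_0,T;L^\infty)$.}
By \eqref{JN} and \eqref{sub}, $\|\tau\|_{10/3}^2\le C\|\tau\|_{5/3}\|\tau\|_{\BMO}$ is integrable on $(T_0,T)$. Write Duhamel's formula from $T_1$, and use \eqref{oseen} with $q=10/3$ and $q=15/4$:
\[
\|u(t)\|_\infty\le\|u(T_1)\|_\infty+C\int_{T_1}^t\Big(\frac{\|\tau\|_{10/3}}{(t-t')^{19/20}}+\frac{\|u\|_{15/4}\|u\|_\infty}{(t-t')^{9/10}}\Big)dt' .
\]
Young's convolution inequality gives
\[
\|u\|_{L^2(T_1,t;L^\infty)}\le C_*+C(T-T_1)^{1/10}\sup_{[T_0,T)}\|u\|_{15/4}\;\|u\|_{L^2(T_1,t;L^\infty)} .
\]
The last term is absorbed if $T_1$ is close to $T$. This proves the claim. Consequently
\[
\eps:=\int_{T_1}^T\big(\mu+\|u\|_\infty^2\big)\longrightarrow0\quad\text{as }T_1\to T .
\]

\medskip\noindent\emph{Step 2: H\"older norms.}
Define
\[
V(t)=\int_{T_1}^t\big(1+\|\nabla u\|_\infty+\|z\|_\infty\big),\quad G(t)=1+\sup_{[T_1,t]}[z]_\alpha,\quad N(t)=1+\sup_{[T_1,t]}\|u\|_{C^{1+\alpha}} .
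\]
By \eqref{sub} and Bernstein's inequality, $\|S_0u\|_\infty\le C_*$ and
\[
\|\Delta_ju\|_\infty\le C_*\min\big(2^{4j/5},\,2^{-(1+\alpha)j}N\big).
\]
Summing in $j$, we get
\[
[u\otimes u]_\alpha\le2\|u\|_\infty[u]_\alpha\le C_*N^\vartheta,\qquad\vartheta=\frac{\alpha+8/5}{\alpha+9/5}<1 .
\]
Duhamel's formula and \eqref{heat}, with $F=\tau-u\otimes u$, give $N\le C_*+CG+C_*N^\vartheta$. Hence
\begin{equation}\label{NG}
N\le C_*+CG .
\end{equation}

Consider two particles, with states $z_1,z_2$ and at distance $\ell(t)$. Since $|\dot\ell|\le\|\nabla u\|_\infty\ell$, inequality \eqref{two} implies
\[
\frac d{dt}\frac{|z_1-z_2|}{\ell^\alpha}\le C(1+\|\nabla u\|_\infty)[z]_\alpha+C(1+\|z\|_\infty)[\nabla u]_\alpha .
\]
Thus $G(t)\le G(T_1)+C\int_{T_1}^t\dot V\,(G+N)$. By \eqref{NG} and Gronwall's lemma,
\begin{equation}\label{exp}
G(t)+N(t)\le C_*e^{C_2V(t)},
\end{equation}
where $C_2$ depends only on the law.

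\medskip\noindent\emph{Step 3: the Lipschitz bound.}
We close the estimate by a logarithmic interpolation, as in \cite{LMZ}. We have
\[
\|\Delta_jF\|_\infty+\|\Delta_j|z|\|_\infty\le C(\mu+\|u\|_\infty^2).
\]
Integrating Duhamel's formula in time and using \eqref{heat}, we find for $j\ge0$
\[
\int_{T_1}^t\big(\|\Delta_j\nabla u\|_\infty+\|\Delta_j|z|\|_\infty\big)\le C2^{-j}\|u(T_1)\|_\infty+C\eps .
\]
The low frequencies are bounded by $C(\|u\|_2+\|z\|_2)$, which is integrable in time. Applying \eqref{log} to $\nabla u$ and $|z|$, and then \eqref{exp}, we get
\[
V(t)\le C_*+C\eps J+C_*2^{-\alpha J}e^{C_2V(t)}\qquad\text{for all }J\ge1 .
\]
Let $J$ be the smallest positive integer with $2^{\alpha J}\ge e^{C_2V(t)}$. Then
\[
V(t)\le C_*+C_3\eps V(t),
\]
where $C_3$ depends only on the law. Fix $T_1$ so that $C_3\eps\le1/2$. Then $V$ is bounded, and so is $N$ by \eqref{exp}. Therefore $u$ and $\nabla u$ are bounded on $[0,T)\times\RR^3$.

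\medskip\noindent\emph{Step 4: conclusion.}
Inequality \eqref{transport} now gives
\[
\|z(t)\|_{\cX^1}+\|u\cdot\nabla u(t)\|_{\cX^0}\le C_*(1+\|u\|_{E_t}).
\]
By \eqref{MR},
\[
\|u\|_{E_t}^6\le C_*+C_*\int_0^t\|u\|_{E_{t'}}^6\,dt' .
\]
Gronwall's lemma bounds $\|u\|_{E_t}$, and hence $\|u(t)\|_\cB+\|z(t)\|_{\cX^1}$, uniformly for $t<T$. \qed

\subsection*{Proof of Theorem~\ref{throds}}

As in \cite{CFTZ,CM08}, we measure $f$ in a negative Sobolev norm in $m$. Let $L=(1-\Delta_m)^2$, and let $Z=H^{-4}(S^2)$ with norm $\|L^{-1}\cdot\|_{L^2}$. The mass of $f_0(x,\cdot)$ is bounded in $x$, because $\cX^1\subset L^\infty$. Let $M_0\ge4\pi\bar f$ be an upper bound for it. We take for $\cZ$ the set of all $z=f-\bar f$, where $f$ is a nonnegative measure of mass at most $M_0$.

The set $\cZ$ is compact in $H^{-2}$, so the map $\cF$ defined by \eqref{rods} is continuous into $Z$. We have $\cF(0,0)=0$, because $K\bar f$ is constant. We subtract from $\tau$ its constant value at $f=\bar f$, which does not change \eqref{NS}. Then $\Sigma$ is Lipschitz on $\cZ$, and (H3) is clear. The time derivative of $\Sigma(z)$ is a polynomial in $f$ with smooth kernels. It is affine in $\kappa$ and vanishes at $(f,\kappa)=(\bar f,0)$. This gives (H2).

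To check (H1), let $B=W(\kappa,\cdot)-\nabla_mKf$, define $B'$ in the same way, and put $\delta=f-f'$. Then
\begin{gather*}
\cF(z,\kappa)-\cF(z',\kappa')=\mathsf D\Delta_m\delta-\dv_m(B\delta)-\dv_m((B-B')f'),\\
\|B\|_{C^4}\le C(1+|\kappa|),\qquad\|B-B'\|_{C^0}\le C(|\kappa-\kappa'|+|\delta|).
\end{gather*}
The diffusion term has a nonpositive scalar product with $\delta$. The last term has norm at most $CM_0\|B-B'\|_{C^0}$ in $Z$, since $H^4(S^2)\subset C^1$. For the middle term, set $\phi=L^{-1}\delta\in H^2$ and $\chi=L^{-1}\phi$. Then
\[
-\langle\dv_m(B\delta),\delta\rangle=\int\phi\,B\cdot\nabla_m\phi+\int\phi\,[L,B\cdot\nabla_m]\chi\le C\|B\|_{C^4}|\delta|^2,
\]
because the commutator has order four. This proves (H1).

For a given smooth drift $B$, the linear equation on $S^2$ preserves positivity and mass. Picard iteration in the term $Kf$ converges by the estimates just made. So $\dot z=\cF(z,\kappa)$ has global solutions in $\cZ$, and Theorem~\ref{main} applies.

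Suppose that $T^*<\infty$. Since $\cZ$ is bounded, so is $\|z\|_{\BMO}$, and \eqref{h} gives $D_t|z|\le C(|z|+|\nabla u|)$. Together with \eqref{energy}, this yields, for $t<T^*$,
\[
\|z(t)\|_2^2\le C_*\Big(1+\int_0^t\|\nabla u\|_2^2\Big)\le C_*\Big(1+\int_0^t\|z\|_2^2\Big).
\]
Hence $\mu$ is bounded on $[0,T^*)$, which contradicts Theorem~\ref{main}. \qed

\subsection*{Proof of Theorem~\ref{thOB}}

By Theorem~\ref{main}, it suffices to show that $\|\tau\|_2^2\le C_*(1+\|\tau\|_{\BMO})$. The matrix $A=I+\tau/b$ solves
\[
D_tA=\nabla u\,A+A\,\nabla u^T-a(A-I).
\]
Initially it is continuous, positive definite, and tends to $I$ at infinity. So it is bounded and uniformly positive definite on compact subintervals of $[0,T^*)$.

The free energy density $\psi=\tr A-\log\det A-3$, see \cite{HL}, is therefore integrable in $x$. It satisfies
\[
D_t\psi=\tfrac2b\,\tau:\nabla u-a\tr(A+A^{-1}-2I)\le\tfrac2b\,\tau:\nabla u .
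\]
With the energy identity for \eqref{NS}, this shows that $\|u\|_2^2+b\int\psi$ is nonincreasing. Looking at the eigenvalues of $A$, we see that $\psi\ge c\min(|\tau|,|\tau|^2)$. Hence $\min(|\tau|,1)$ is bounded in $L^2$ and $(|\tau|-1)_+$ is bounded in $L^1$. By \eqref{JN} with $q=1$ and $\rho=2$,
\[
\|(|\tau|-1)_+\|_2^2\le C_*\|\tau\|_{\BMO}.
\]
The required bound follows. \qed

\end{document}
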